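\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I^0}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Y}{\mathscr Y}
\newcommand{\SY}{\mathscr{SY}}
\newcommand{\Yi}{\mathbf Y^\imath}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\hf}{\tfrac12}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}

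\begin{document}

\title[Twisted Yangians of quasi-split type AIII]{A short proof of the Drinfeld type presentation of twisted Yangians of quasi-split type AIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Zhang proved that the Gauss decomposition identifies the twisted Yangian of quasi-split type AIII, in its Drinfeld type presentation, with the special reflection algebra of Molev and Ragoucy. We give a short proof which treats all ranks and both parities at once. One element of degree one acts on the generating matrix by a Lax equation, and this action produces all current relations from the first two coefficients of the reflection equation. No rank reduction and no low rank computations are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A Yangian of classical type has an R-matrix presentation and a current presentation \cite{Dr88}, and the Gauss decomposition of the generating matrix leads from the first to the second \cite{BK05,JLM18}. The twisted Yangian $\Y_N$ of type AIII was introduced in R-matrix form, as a reflection algebra, by Molev and Ragoucy \cite{MR02}, following Sklyanin \cite{Sk88}. Current presentations of twisted Yangians came much later. They are due to Lu, Wang and Zhang for split types \cite{LWZ23,LWZ24} and to Lu and Zhang for quasi-split types \cite{LZ24}.

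\subsection{Goal}
Our goal is a simple proof of the theorem of \cite{LZ24} which identifies the two presentations. Let $\Yi$ be the algebra given by the Drinfeld type presentation, and let $\SY_N\subset\Y_N$ be the special twisted Yangian; both are recalled in Section~\ref{sec:pre}.

\begin{mainthm}[{\cite[Theorem B]{LZ24}}]
Let $N>1$ and let $\Yi$ be of type $\mathrm{AIII}_{N-1}$. Sending the generators $h_{i,r},b_{i,r}$ of $\Yi$ to the Gaussian generators of the same names, defined in \eqref{def:hb}, gives an algebra isomorphism $\Phi:\Yi\to\SY_N$.
\end{mainthm}

We prove it for every $N$, with the full set of Serre relations, and obtain the PBW basis along with it. Only two outside results are used, both standard: the PBW theorem for $\mathrm Y(\gl_N)$ and the existence of the homomorphism $\Y_N\to\mathrm Y(\gl_N)$. They are stated in \S\ref{sec:R}.

The degeneration theorem \cite[Theorem A]{LZ24} is a separate statement, and we do not reprove it. Remark~\ref{rem:A} explains why its filtration, as defined in the arXiv version, needs a modification.

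\subsection{Earlier proofs}
The proof in \cite[\S\S6--7]{LZ24} follows the scheme of \cite{BK05,JLM18}. It constructs homomorphisms between extended twisted Yangians of different ranks by a fusion computation in four tensor factors, imports the relations of $\mathrm Y(\gl_m)$ from \cite{BK05}, and computes separately for $N=2,3,4,5$. Several steps are referred to \cite{LWZ23,LWZ24}. The later proof of Lu \cite{Lu26a} covers the super case, and also proceeds by rank reduction and low rank computations.

Huang and Lu \cite{HL26} found a finite presentation of $\Yi$ and an embedding into the Yangian, and Lu \cite{Lu26b} classified the coideal subalgebras which can arise. These works compare realizations through generators of degrees zero and one. The argument of \cite{HL26} uses the PBW theorem for $\Yi$, which for odd $N$ was deduced in \cite{LZ24} from the Main Theorem.

\subsection{Lax equation approach}
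Write $S(v)=F(v)D(v)E(v)$ for the Gauss decomposition of the generating matrix. We find an element $\zeta\in\Y_N$ such that
\[
[\zeta,S(v)]=L\,S(v)-S(v)\,U,
\]
where $L$ is lower triangular, $U$ is upper triangular, and both have the same scalar diagonal. An equation of this shape fixes $D(v)$ and acts linearly on $F(v)$. It follows that $\pa=-\operatorname{ad}\zeta$ kills every $h_{i,r}$ and sends $b_{i,r}$ to $b_{i,r+1}$. We know this \emph{before} proving any current relation. So it suffices to compute commutators with $b_{i,0}$, which acts on $S(v)$ by a constant matrix, and to apply $\pa$. The three kinds of Serre relations then come from two linear identities and the Serre relations of finite type.

Several ingredients are borrowed. Raising modes by a Cartan element of degree one is Levendorskii's idea \cite{Le93a}; see also \cite{GNW18}. The compatibility of Lax equations with triangular factorizations is classical for the Toda lattice \cite{Sy80,UT84}. Indexing modes by polynomials is the shift operator calculus of \cite{GTL13}, and our use of it for Serre relations is suggested by the shuffle algebra viewpoint \cite{En00}. It was known that the Serre relations reduce to those of finite type \cite[\S3.4]{LZ24}, \cite[\S2.4]{Lu26a}, \cite{SSX25}; we give one short argument for all cases. Injectivity is proved by the usual filtration method \cite{Le93b,BK05,LZ24}. The new point is to run the Lax equation on the R-matrix side, where it replaces both the rank reduction and the low rank computations.

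\subsection{Organization}
Section~\ref{sec:pre} recalls the two presentations. Section~\ref{sec:lax} computes the action of $\zeta$ and of $b_{i,0}$ on the Gauss factors. The quadratic relations are derived in Section~\ref{sec:quad} and the Serre relations in Section~\ref{sec:serre}. Section~\ref{sec:iso} completes the proof.

\section{Twisted Yangians of quasi-split type AIII}\label{sec:pre}

In this section we recall the definitions from \cite{MR02,LZ24}. Fix $N>1$. Let $\I=\{1,\dots,N-1\}$ and $\N=\{0,1,2,\dots\}$, and let $(c_{ij})_{i,j\in\I}$ be the Cartan matrix of type $\mathrm A_{N-1}$. Put $\tau i=N-i$ and $k'=N+1-k$. We write $\{x,y\}=xy+yx$ and $\Sym_{k_1,k_2}\phi(k_1,k_2)=\phi(k_1,k_2)+\phi(k_2,k_1)$.

\subsection{Drinfeld type presentation}
\begin{dfn}\label{def:Yi}
The algebra $\Yi$ is generated over $\C$ by $h_{i,r},b_{i,r}$, for $i\in\I$ and $r\in\N$. With the convention $h_{i,-1}=1$ and $h_{i,r}=0$ for $r<-1$, its relations are
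\begin{align}
&[h_{i,r},h_{j,s}]=0,\qquad h_{\tau i,0}=-h_{i,0},\label{hh}\\
&[h_{i,r},b_{j,s}]-[h_{i,r-2},b_{j,s+2}]\notag\\
&\qquad=\tfrac{c_{ij}-c_{\tau i,j}}2\{h_{i,r-1},b_{j,s}\}+\tfrac{c_{ij}+c_{\tau i,j}}2\{h_{i,r-2},b_{j,s+1}\}+\tfrac{c_{ij}c_{\tau i,j}}4[h_{i,r-2},b_{j,s}],\label{hb}\\
&[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]=\tfrac{c_{ij}}2\{b_{i,r},b_{j,s}\}-2\delta_{\tau i,j}(-1)^rh_{j,r+s+1},\label{bb}\\
&[b_{i,r},b_{j,s}]=\delta_{\tau i,j}(-1)^rh_{j,r+s}\qquad\text{if }c_{ij}=0,\label{bb0}
\end{align}
together with the Serre relations: for $c_{ij}=-1$, the element $\Sym_{k_1,k_2}\big[b_{i,k_1},[b_{i,k_2},b_{j,r}]\big]$ equals
\begin{align}
&0&&\text{if }\tau i\ne i,j,\label{Sa}\\
&(-1)^{k_1}\sum_{m\geqslant0}4^{-m}\big([h_{i,k_1+k_2-2m-1},b_{j,r+1}]-\{h_{i,k_1+k_2-2m-1},b_{j,r}\}\big)&&\text{if }\tau i=i,\label{Sb}\\
&\frac43\Sym_{k_1,k_2}(-1)^{k_1}\sum_{m=0}^{k_1+r}3^{-m}[b_{i,k_2+m},h_{j,k_1+r-m}]&&\text{if }\tau i=j.\label{Sc}
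\end{align}
\end{dfn}

This is \cite[Definition 3.1]{LZ24} at $\hbar=1$, as in Theorem B there; the cases $r=0,1$ of \eqref{hb} are listed separately in that definition. The value $h_{i,-1}=1$ is the convention of \cite[\S6.4]{LZ24} and \cite{Lu26a}. It is needed for \eqref{Sb} to contain the finite type relation $[b_{i,0},[b_{i,0},b_{j,0}]]=-b_{j,0}$.

Interchanging $(i,r)$ and $(j,s)$ in \eqref{bb} alters only the last term. Hence \eqref{hh} and \eqref{bb} imply
\begin{equation}\label{sym}
h_{\tau i,r}=(-1)^{r+1}h_{i,r}.
\end{equation}
Conversely, if \eqref{sym} holds, then \eqref{bb} for $(i,j)$ is equivalent to \eqref{bb} for $(j,i)$.

\subsection{R-matrix presentation}\label{sec:R}
Let $E_{kl}$ be the $N\times N$ matrix units. Put $G=\sum_kE_{kk'}$ and $A'=GAG$ for any matrix $A$.

\begin{dfn}
The algebra $\Y_N$ is generated by the coefficients of the entries $s_{kl}(u)=\delta_{kl}+\sum_{r\geqslant1}s_{kl}^{(r)}u^{-r}$ of a matrix $S(u)$, subject to $S(u)S'(-u)=1$ and
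\begin{equation}\label{RE}
\begin{split}
(u^2-v^2)[s_{kl}(u),S(v)]={}&(u+v)\big(S(u)E_{lk}S(v)-S(v)E_{lk}S(u)\big)\\
&+(u-v)\big(E_{l'k}S(u)GS(v)-S(v)GS(u)E_{lk'}\big)\\
&-\delta_{kl'}\big(S(u)GS(v)-S(v)GS(u)\big).
\end{split}
\end{equation}
\end{dfn}

The commutator of an element of $\Y_N$ with a matrix is taken entrywise. The entries of \eqref{RE} are the quaternary relations of \cite[\S5.2]{LZ24}, that is, the reflection equation for $S(u)G$.

Let $T(u)=(t_{kl}(u))$ be the generating matrix of the Yangian $\mathrm Y(\gl_N)$. The following two facts are used only in \S\ref{sec:indep}.
\begin{enumerate}
\item[(F1)] For the filtration with $\deg t_{kl}^{(r+1)}=r$, the associated graded algebra of $\mathrm Y(\gl_N)$ is $\mathrm U(\gl_N[z])$, and $t_{kl}^{(r+1)}$ has symbol $E_{kl}z^r$ \cite[\S\S1.4--1.5]{Mol07}.
\item[(F2)] The assignment $S(u)\mapsto T(u)GT(-u)^{-1}G$ defines a homomorphism $\Y_N\to\mathrm Y(\gl_N)$ \cite[Theorem 3.1]{MR02}. (That paper uses a diagonal conjugate of $G$, which is only a change of basis in $\C^N$.)
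\end{enumerate}

\subsection{Gaussian generators}
Since $S(u)$ has constant term $1$, it factors uniquely as $S(u)=F(u)D(u)E(u)$, with $F=(f_{kl})$ lower unitriangular, $D=\operatorname{diag}(d_k)$, and $E=(e_{kl})$ upper unitriangular. Put
\[
f_i=f_{i+1,i},\qquad e_i=e_{i,i+1},\qquad g_i=d_{i+1}d_i^{-1}.
\]
The relation $S(u)^{-1}=S'(-u)$ equates two upper--diagonal--lower factorizations. So $E(u)^{-1}=F'(-u)$ and $D(u)^{-1}=D'(-u)$, and in particular
\begin{equation}\label{unit}
e_{\tau i}(u)=-f_i(-u),\qquad d_{k'}(u)=d_k(-u)^{-1}.
\end{equation}

Let $\ka_i=(N-2i)/4$. Let $\wp_i=\pm1$ if $\tau i=i\pm1$, and $\wp_i=0$ otherwise. Then $\ka_{\tau i}=-\ka_i$ and $\wp_{\tau i}=-\wp_i$. Define elements $b_{i,r},h_{i,r}$ of $\Y_N$ by
\begin{equation}\label{def:hb}
\begin{split}
b_i(u)&=\sum_{r\geqslant0}b_{i,r}u^{-r-1}=\sqrt{-1}\,f_i(u+\ka_i),\\
h_i(u)&=1+\sum_{r\geqslant0}h_{i,r}u^{-r-1}=\Big(1+\frac{\wp_i}{4u}\Big)g_i(u+\ka_i).
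\end{split}
\end{equation}
These are the series of \cite[\S6.4]{LZ24}. That paper writes $d_i^{-1}d_{i+1}$ for $g_i$, and Proposition~\ref{prop:hh} shows that the order is immaterial. The \emph{special twisted Yangian} $\SY_N$ is the subalgebra generated by all $b_{i,r}$ and $h_{i,r}$. In Sections~\ref{sec:lax}--\ref{sec:serre} we work in $\Y_N$.

\section{Lax equations}\label{sec:lax}

In this section we compute two kinds of derivations on the Gauss factors. The argument $v$ of a series is often omitted.

\subsection{Derivations and the Gauss decomposition}
\begin{lem}\label{lem:gauss}
Let $y\mapsto\dot y$ be a derivation of $\Y_N$ such that $\dot S=LS-SU$ for some matrices $L,U$ over $\Y_N[v]$. Then
\begin{equation}\label{gauss}
F^{-1}\dot FD+\dot D+D\dot EE^{-1}=F^{-1}LFD-DEUE^{-1},
\end{equation}
and the terms on the left are the strictly lower, diagonal and strictly upper parts of the right side. If $L$ is lower triangular, $U$ is upper triangular, and both have the same diagonal part $\Lambda$ with entries in $\C[v]$, then $\dot D=0$ and $\dot F=LF-F\Lambda$.
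\end{lem}
\begin{proof}
Both sides of \eqref{gauss} equal $F^{-1}\dot SE^{-1}$. In the triangular case, $F^{-1}LF$ is lower triangular and $EUE^{-1}$ is upper triangular, both with diagonal $\Lambda$. So $\dot D=\Lambda D-D\Lambda=0$ and $F^{-1}\dot F=F^{-1}LF-\Lambda$.
\end{proof}

Put $x_{kl}=s_{kl}^{(1)}$, $X=(x_{kl})$ and $K_{kl}=E_{kl}+E_{k'l'}$. Put also $x_i=x_{i+1,i}$, so that $b_{i,0}=\sqrt{-1}\,x_i$. The relation $S(u)S'(-u)=1$ gives $X'=X$. The coefficients of $u^1$ and $u^0$ in \eqref{RE} give
\begin{align}
[x_{kl},S]&=[K_{lk},S],\label{mode1}\\
[s_{kk}^{(2)},S]&=v[E_{kk}-E_{k'k'},S]+(XE_{kk}+E_{k'k'}X)S-S(E_{kk}X+XE_{k'k'})\quad(k\ne k').\label{mode2}
\end{align}
We shall not use \eqref{RE} again.

\subsection{The raising derivation}
\begin{prop}\label{prop:lax}
There is a derivation $\pa$ of $\Y_N$ such that $\pa d_k=0$ for all $k$, and
\begin{align}
\pa f_j&=(v-\ka_j)f_j-x_j,\label{df1}\\
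\pa f_{j+2,j}&=(2v-\ka_j-\ka_{j+1})f_{j+2,j}-x_{j+1}f_j-2x_{j+2,j}.\label{df2}
\end{align}
In particular, $\pa h_{j,r}=0$ and $\pa b_{j,r}=b_{j,r+1}$.
\end{prop}
\begin{proof}
For $m\in\I$, let $P_m=E_{11}+\dots+E_{mm}$, and consider the lower and upper triangular matrices
\[
L_m=(v-\ka_m)P_m+(1-P_m)XP_m,\qquad U_m=(v-\ka_m)P_m+P_mX(1-P_m).
\]
For $m\leqslant N/2$, put
\[
\zeta_m=\sum_{k\leqslant m}\Big(s_{kk}^{(2)}-\frac N4x_{kk}\Big)-\frac12\sum_{k,l\leqslant m}x_{kl}x_{lk}.
\]
We compute $[\zeta_m,S]$. Write $P=P_m$ and $M=\sum x_{kl}K_{kl}=PXP+P'XP'$, where sums run over $k,l\leqslant m$. Since $\sum K_{kl}K_{lk}=m(P+P')$, two applications of \eqref{mode1} give
\begin{align*}
\sum[x_{kl}x_{lk},S]&=\sum\big(x_{kl}[K_{kl},S]+[K_{kl},S]x_{kl}\big)\\
&=2(MS-SM)-\sum[x_{kl},K_{kl}S+SK_{kl}]=2(MS-SM)-m[P+P',S].
\end{align*}
Combining this with \eqref{mode1} and \eqref{mode2}, we get
\begin{align*}
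[\zeta_m,S]&=\big[(v-\ka_m)P-(v+\ka_m)P',S\big]+(XP+P'X-M)S-S(PX+XP'-M)\\
&=(L_m+L_{\tau m})S-S(U_m+U_{\tau m}),
\end{align*}
where the second line uses $P'=1-P_{\tau m}$.

Now put $\zeta=\frac12\sum_{m\in\I}\zeta_{\min(m,\tau m)}$. Then $[\zeta,S]=LS-SU$ with $L=\sum_{m\in\I}L_m$ and $U=\sum_{m\in\I}U_m$. Their common diagonal $\Lambda$ satisfies $\Lambda_{jj}-\Lambda_{j+1,j+1}=v-\ka_j$, and the $(k,l)$ entry of $L$ is $(k-l)x_{kl}$ for $k>l$. By Lemma~\ref{lem:gauss}, $\pa=-\operatorname{ad}\zeta$ satisfies $\pa D=0$ and $\pa F=F\Lambda-LF$. The entries $(j+1,j)$ and $(j+2,j)$ are \eqref{df1} and \eqref{df2}. Finally, \eqref{df1} says that $\pa b_j(v)=vb_j(v)-b_{j,0}$.
\end{proof}

\subsection{The action of $x_i$}
Put $\epsilon_{ki}=\delta_{ki}-\delta_{k,i+1}$ and $H_i=E_{ii}-E_{i+1,i+1}$.

\begin{prop}\label{prop:zero}
We have
\begin{align}
[x_i,d_k]&=\epsilon_{ki}f_id_k-\epsilon_{k,\tau i}d_ke_{\tau i},\label{xd}\\
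[x_i,f_j]&=\delta_{i,j+1}f_{j+2,j}-\delta_{ij}f_j^2+\delta_{\tau i,j}(1-g_j)\qquad(j\ne i+1).\label{xf}
\end{align}
\end{prop}
\begin{proof}
Let $m=\tau i$. By \eqref{mode1}, we may apply \eqref{gauss} to $\operatorname{ad}x_i$ with $L=U=K:=E_{i,i+1}+E_{m+1,m}$. The part of $F^{-1}KF$ on and above the diagonal is $E_{i,i+1}+f_iH_i$. The part of $EKE^{-1}$ on and below the diagonal is $E_{m+1,m}+e_mH_m$. Therefore
\[
[x_i,D]=f_iH_iD-De_mH_m,\qquad [x_i,F]=KF-F(E_{i,i+1}+f_iH_i+g_mE_{m+1,m}).
\]
Take the entries $(k,k)$ and $(j+1,j)$, respectively.
\end{proof}

\section{The quadratic relations}\label{sec:quad}

In this section we derive \eqref{hh}--\eqref{bb0} from Propositions~\ref{prop:lax} and~\ref{prop:zero}.

Define a linear map $p\mapsto b_j\ang p$ on $\C[z]$ by $b_j\ang{z^r}=b_{j,r}$. Rational functions of $u$ are expanded in powers of $u^{-1}$, and such linear maps are applied coefficientwise. Thus $b_j(u)=b_j\ang{(u-z)^{-1}}$ and $\pa b_j\ang p=b_j\ang{zp}$. We write $\Res_u$ for the coefficient of $u^{-1}$, so that $\Res_uu^rh_j(u)=h_{j,r}$ for every integer $r$.

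\subsection{Relation \eqref{hb}}
\begin{prop}\label{prop:hb}
Let $\gamma_{kj}(u)=1-\epsilon_{kj}/(u-\ka_j)$. For $p\in\C[z]((u^{-1}))$ we have
\begin{gather}
d_k(u)\,b_j\ang p\,d_k(u)^{-1}=b_j\Big\langle\frac{\gamma_{kj}(u-z)}{\gamma_{k,\tau j}(u+z)}\,p\Big\rangle,\label{conj}\\
h_i(u)\,b_j\big\langle(u-z-\tfrac{c_{ij}}2)(u+z+\tfrac{c_{\tau i,j}}2)p\big\rangle=b_j\big\langle(u-z+\tfrac{c_{ij}}2)(u+z-\tfrac{c_{\tau i,j}}2)p\big\rangle\,h_i(u).\label{HB}
\end{gather}
Consequently \eqref{hb} holds.
\end{prop}
\begin{proof}
By \eqref{def:hb} and \eqref{unit}, we have $\sqrt{-1}f_j(u)=b_j\ang{(u-z-\ka_j)^{-1}}$ and $\sqrt{-1}e_{\tau j}(u)=b_j\ang{(u+z-\ka_{\tau j})^{-1}}$. So \eqref{xd} reads
\[
b_j\ang{\gamma_{kj}(u-z)}\,d_k(u)=d_k(u)\,b_j\ang{\gamma_{k,\tau j}(u+z)}.
\]
Applying $\pa^r$ multiplies both arguments by $z^r$. Hence we may multiply them by any element of $\C[z]((u^{-1}))$, and \eqref{conj} follows. Checking $j=i$ and $j=i\pm1$, one finds
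\[
\frac{\gamma_{i+1,j}(u+\ka_i)}{\gamma_{ij}(u+\ka_i)}=\frac{u+c_{ij}/2}{u-c_{ij}/2};
\]
for all other $j$ both sides are $1$. Thus \eqref{conj} implies \eqref{HB}. Relation \eqref{hb} is the coefficient of $u^{1-r}$ in \eqref{HB} with $p=z^s$.
\end{proof}

\subsection{Relations \eqref{bb} and \eqref{bb0}}
\begin{lem}\label{lem:bb}
Relation \eqref{bb0} holds, and \eqref{bb} holds for $j\ne i+1$.
\end{lem}
\begin{proof}
The difference $\phi(r,s)$ of the two sides of either relation satisfies $\pa\phi(r,s)=\phi(r+1,s)+\phi(r,s+1)$. So it suffices to treat $r=0$. If $c_{ij}=0$, then \eqref{xf} says $[b_{i,0},b_j(v)]=\delta_{\tau i,j}(h_j(v)-1)$. This proves \eqref{bb0}, which implies \eqref{bb} for $c_{ij}=0$.

Let $i=j$ or $i=j+1$. Write $\equiv$ for equality up to a term independent of $v$, and put $\nabla=\pa-2(v-\ka_j)$. By \eqref{df1},
\[
Q:=[\pa x_i,f_j]-[x_i,\pa f_j]=\pa[x_i,f_j]-2[x_i,\pa f_j]\equiv\nabla[x_i,f_j].
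\]
We apply $\nabla$ to the three terms of \eqref{xf}. Proposition~\ref{prop:lax} gives
\[
\nabla(-f_j^2)=\{x_j,f_j\},\qquad\nabla(1-g_j)=2(v-\ka_j)(g_j-1).
\]
For $i=j+1$, using \eqref{df2} and then \eqref{xf} once more, we get
\[
\nabla f_{j+2,j}\equiv\hf f_{j+2,j}-x_if_j=-\hf\{x_i,f_j\}+\hf\delta_{\tau i,j}(g_j-1).
\]
In both cases, therefore,
\[
Q\equiv\tfrac{c_{ij}}2\{x_i,f_j\}+2\delta_{\tau i,j}\big(v-\ka_j+\tfrac{\wp_j}4\big)(g_j-1).
\]
Replace $v$ by $v+\ka_j$ and multiply by $-1$. This gives
\[
[b_{i,1},b_j(v)]-[b_{i,0},\pa b_j(v)]\equiv\tfrac{c_{ij}}2\{b_{i,0},b_j(v)\}-2\delta_{\tau i,j}\,v(h_j(v)-1),
\]
whose coefficient of $v^{-s-1}$ is \eqref{bb} with $r=0$.
\end{proof}

\subsection{Relation \eqref{hh}}
Define a linear map $\beta_{ij}$ on $\C[z,w]$ by
\[
\beta_{ij}\ang{z^rw^s}=[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]-\tfrac{c_{ij}}2\{b_{i,r},b_{j,s}\}.
\]
Then \eqref{bb} takes the form
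\begin{equation}\label{BB}
\beta_{ij}\ang p=-2\delta_{\tau i,j}\Res_v\,v\,p(-v,v)h_j(v).
\end{equation}

\begin{prop}\label{prop:hh}
For all $k$ and $j$ we have $[d_k(u),g_j(v)]=0$, $g_j=d_j^{-1}d_{j+1}$ and $h_{\tau j}(u)=h_j(-u)$. Relations \eqref{hh} and \eqref{bb} hold for all $i,j$.
\end{prop}
\begin{proof}
Suppose first that $j\leqslant i:=\tau j$, so that \eqref{BB} holds by Lemma~\ref{lem:bb}. By \eqref{conj}, conjugation by $d_k(u)$ multiplies the argument of $\beta_{ij}$ by
\[
\frac{\gamma_{ki}(u-z)\,\gamma_{kj}(u-w)}{\gamma_{kj}(u+z)\,\gamma_{ki}(u+w)}.
\]
This factor is $1$ when $z=-w$. Hence, by \eqref{BB}, $d_k(u)$ commutes with $\beta_{ij}\ang{w^s}=-2h_{j,s+1}$. It also commutes with $h_{j,0}=x_{j+1,j+1}-x_{jj}+\wp_j/4$, by \eqref{mode1} and Lemma~\ref{lem:gauss}, since the matrices $K_{ll}$ are diagonal. So $[d_k(u),g_j(v)]=0$.

In particular $g_j=d_j^{-1}g_jd_j=d_j^{-1}d_{j+1}$. Now \eqref{unit} gives $g_{\tau j}(u)=d_j(-u)^{-1}d_{j+1}(-u)=g_j(-u)$. This yields $h_{\tau j}(u)=h_j(-u)$ and removes the restriction $j\leqslant\tau j$. Relations \eqref{hh} and \eqref{sym} follow. Given \eqref{sym}, the missing case $j=i+1$ of \eqref{bb} is equivalent to the case $i=j+1$.
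\end{proof}

\section{The Serre relations}\label{sec:serre}

In this section we fix $i,j$ with $c_{ij}=-1$ and prove \eqref{Sa}--\eqref{Sc} together. We call the three cases (a), (b), (c).

\subsection{Reformulation}
Define linear maps $W_1,W_2,W_3$ on $\C[z_1,z_2,w]$ by sending $z_1^kz_2^lw^r$ to
\[
b_{i,k}b_{i,l}b_{j,r},\qquad b_{i,k}b_{j,r}b_{i,l},\qquad b_{j,r}b_{i,k}b_{i,l},
\]
respectively, and put $\Omega=W_1-2W_2+W_3$. Polynomials act on such maps by $(qW)\ang p=W\ang{qp}$. For $p$ symmetric in $z_1,z_2$, put $\bar p=p(-u,u,z)$ and $\hat p=p(z,-u,u)$, and define
\[
\Xi\ang p=\begin{cases}
0&\text{in case (a)},\\[1mm]
\Res_u\dfrac{2u}{4u^2-1}\big(h_i(u)b_j\ang{(z-1)\bar p}-b_j\ang{(z+1)\bar p}h_i(u)\big)&\text{in case (b)},\\[3mm]
\Res_u\Big[b_i\Big\langle\dfrac{4u}{3u-z}\,\hat p\Big\rangle,h_j(u)\Big]&\text{in case (c)}.
\end{cases}
\]
For $p=\Sym_{k_1,k_2}z_1^{k_1}z_2^{k_2}w^r$ we have $\Omega\ang p=\Sym_{k_1,k_2}[b_{i,k_1},[b_{i,k_2},b_{j,r}]]$. Expanding the geometric series shows that $\Xi\ang p$ is the expression \eqref{Sa}, \eqref{Sb} or \eqref{Sc}. (In case (b) with $k_1+k_2$ odd, $\bar p=0$, and \eqref{Sb} vanishes by \eqref{sym}.) So the Serre relations amount to the following statement.

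\begin{prop}\label{prop:serre}
We have $\Omega\ang p=\Xi\ang p$ for every $p$ symmetric in $z_1,z_2$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:serre}}
Put
\[
\sigma=z_1+z_2+w,\qquad\lambda=z_1+z_2-2w,\qquad\mu=z_1-z_2.
\]
The ring of polynomials symmetric in $z_1,z_2$ is generated by $\sigma$, $\lambda$ and $\mu^2-1$. It is therefore spanned by the powers of $\sigma$ and by the products $\lambda p$ and $(\mu^2-1)p$ with $p$ symmetric.

\smallskip\noindent\emph{Powers of $\sigma$.}
We have $\pa\Omega\ang p=\Omega\ang{\sigma p}$. Since $\bar\sigma=\hat\sigma=z$, also $\pa\Xi\ang p=\Xi\ang{\sigma p}$. So it suffices to treat $p=1$. In the three cases $\Xi\ang1$ equals $0$, $-b_{j,0}$ and $\frac43[b_{i,0},h_{j,0}]=4b_{i,0}$, the last by \eqref{hb}.

For a complex matrix $A$, put $x(A)=\sum A_{kl}x_{kl}$. By \eqref{mode1}, $[x_i,x(A)]=x([K,A])$ with $K=E_{i+1,i}+E_{\tau i,\tau i+1}$. The matrix $[K,[K,E_{j+1,j}]]$ equals $0$, $E_{j+1,j}$ and $-2K$ in the three cases, and $x(K)=2x_i$. Hence $\Omega\ang1=-\sqrt{-1}\,[x_i,[x_i,x_j]]$ equals $0$, $-b_{j,0}$ and $4b_{i,0}$, as required.

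\smallskip\noindent\emph{Multiples of $\lambda$ and $\mu^2-1$.}
Define
\[
C_1=(z_2-w+\hf)W_1-(z_2-w-\hf)W_2,\qquad C_2=(z_1-w+\hf)W_2-(z_1-w-\hf)W_3.
\]
Comparing the coefficients of $W_1,W_2,W_3$ gives the two identities
\begin{equation}\label{two}
\begin{split}
\lambda\Omega&=(\mu-1)(W_1-W_3)+2(C_1-C_2),\\
(\mu^2-1)\Omega&=(\mu-1)\big((\lambda+2)W_1-(\lambda-2)W_3-2(C_1+C_2)\big).
\end{split}
\end{equation}
Every term on the right is known from \eqref{BB}. Indeed, \eqref{BB} for $(i,j)$ gives, for any $q$,
\begin{align*}
C_1\ang q&=-2\delta_{\tau i,j}\Res_uu\,b_i\ang{q(z,-u,u)}h_j(u),\\
C_2\ang q&=-2\delta_{\tau i,j}\Res_uu\,h_j(u)b_i\ang{q(-u,z,u)},
\end{align*}
and \eqref{BB} for $(i,i)$ gives, for symmetric $p$,
\begin{align*}
W_1\ang{(\mu-1)p}&=-\delta_{\tau i,i}\Res_uu\,h_i(u)b_j\ang{\bar p},\\
W_3\ang{(\mu-1)p}&=-\delta_{\tau i,i}\Res_uu\,b_j\ang{\bar p}h_i(u).
\end{align*}
In case (a) all four expressions vanish, and we are done.

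In case (b), write $h=h_i(u)$ and $b=b_j$. Here $\bar\lambda=-2z$ and $\overline{\mu^2-1}=4u^2-1$. So \eqref{two} gives
\begin{align*}
\Omega\ang{(\mu^2-1)p}&=\Res_u2u\big(h\,b\ang{(z-1)\bar p}-b\ang{(z+1)\bar p}h\big)=\Xi\ang{(\mu^2-1)p},\\
\Omega\ang{\lambda p}&=-\Res_uu\,[h,b\ang{\bar p}].
\end{align*}
The last expression is $\Xi\ang{\lambda p}$, because \eqref{HB} with $c_{ij}=c_{\tau i,j}=-1$ reads
\[
h\,b\ang{(z^2-z)\bar p}-b\ang{(z^2+z)\bar p}h=(u^2-\tfrac14)[h,b\ang{\bar p}].
\]

In case (c), write $h=h_j(u)$ and $b=b_i$. Here $\hat\lambda=z-3u$, and \eqref{two} gives
\begin{align*}
\Omega\ang{\lambda p}&=-\Res_u4u\,[b\ang{\hat p},h]=\Xi\ang{\lambda p},\\
\Omega\ang{(\mu^2-1)p}&=\Res_u4u\big(b\ang{(u+z-1)\hat p}h-h\,b\ang{(u+z+1)\hat p}\big).
\end{align*}
Put $q=\hat p/(3u-z)$. Then $\Xi\ang{(\mu^2-1)p}=\Res_u4u\,[b\ang{((u+z)^2-1)q},h]$. Subtracting, we find that $(\Omega-\Xi)\ang{(\mu^2-1)p}$ equals
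\[
\Res_u8u\Big(b\ang{(u-z-\hf)(u+z-1)q}\,h-h\,b\ang{(u-z+\hf)(u+z+1)q}\Big).
\]
This vanishes by \eqref{HB} for $h_j$ and $b_i$, since $c_{ji}=-1$ and $c_{\tau j,i}=2$.\qed

\section{The isomorphism}\label{sec:iso}

Sections~\ref{sec:quad} and~\ref{sec:serre} show that $\Phi$ is a homomorphism, and it is onto by the definition of $\SY_N$. In this section we prove that it is injective.

For an interval $\alpha=[k,l]\subset\I$ with $|\alpha|=l-k+1$ elements, define in $\Yi$
\[
b_{\alpha,r}=\big[b_{l,0},[b_{l-1,0},\dots,[b_{k+1,0},b_{k,r}]\cdots]\big].
\]
Fix any total order on the set
\[
\mathcal B=\{b_{\alpha,r}\}\cup\{h_{i,r}\mid i<\tau i\}\cup\{h_{i,2r+1}\mid i=\tau i\},
\]
where $\alpha$ runs over all intervals and $r\in\N$.

\subsection{A spanning set}
\begin{lem}\label{lem:span}
The ordered monomials in $\mathcal B$ span $\Yi$.
\end{lem}
\begin{proof}
Filter $\Yi$ by $\deg b_{i,r}=\deg h_{i,r}=r+1$. The right sides of \eqref{hb}--\eqref{bb0} and the expressions \eqref{Sa}--\eqref{Sc} are of lower degree than the corresponding left sides. So in the associated graded algebra the images of the $h_{i,r}$ are central, and the images $y_{i,r}$ of the $b_{i,r}$ satisfy:
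\begin{enumerate}
\item[(i)] $[y_{i,r},y_{j,s}]$ depends only on $i,j$ and $r+s$, and hence vanishes unless $|i-j|=1$;
\item[(ii)] $[y_{i,r},[y_{i,s},y_{j,t}]]=0$ if $|i-j|=1$.
\end{enumerate}
For (ii), note that the two terms of the symmetrization agree by (i). Let $y_{\alpha,r}$ be the image of $b_{\alpha,r}$. In view of \eqref{sym}, it suffices to show that the span of the $y_{\alpha,r}$ is stable under every $\operatorname{ad}y_{i,s}$. It is then a Lie algebra containing all $y_{i,s}$, and ordered monomials span the algebra which it generates.

Let $\alpha=[k,l]$. By (i) and the Jacobi identity, all ways of bracketing $y_{l,r_l},\dots,y_{k,r_k}$, in this order, give the same element. By (i) again, this element is $y_{\alpha,r}$ with $r=r_k+\dots+r_l$. So $[y_{i,s},y_{\alpha,r}]=\pm y_{\alpha\cup\{i\},r+s}$ if $i=k-1$ or $i=l+1$, and this commutator is zero for all other $i\notin\alpha$.

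We claim that it is zero for $i\in\alpha$. Group together the factors with indices in $[i-1,i+1]$. The other factors commute with $y_{i,s}$, so we may assume $\alpha\subset[i-1,i+1]$. If $|\alpha|\leqslant2$, use (i) and (ii). If $|\alpha|=3$, put $\phi(r,t)=[y_{[i,i+1],r},y_{[i-1,i],t}]$. The two bracketings of $y_{\alpha,r+t}$, together with (ii), give
\[
[y_{i,s},y_{\alpha,r+t}]=-\phi(r+s,t)=\phi(r,t+s).
\]
Taking $s=0$ shows that $\phi=0$, and the claim follows.
\end{proof}

\subsection{Linear independence}\label{sec:indep}
\begin{lem}\label{lem:indep}
The images under $\Phi$ of the ordered monomials in $\mathcal B$ are linearly independent.
\end{lem}
\begin{proof}
Map them to $\mathrm Y(\gl_N)$ by (F2) and take symbols as in (F1). For $A\in\gl_N$, put $A^{[r]}=(A+(-1)^rA')z^r$. In the coefficient of $u^{-r-1}$, products of two or more coefficients and shifts of $u$ contribute only terms of degree less than $r$. Hence $s_{kl}^{(r+1)}$, $b_{i,r}$ and $h_{i,r}$ have degree at most $r$, with symbols
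\[
E_{kl}^{[r]},\qquad\sqrt{-1}\,E_{i+1,i}^{[r]},\qquad-\big(H_i-(-1)^rH_{\tau i}\big)z^r+\delta_{r0}\,\wp_i/4.
\]
Since $[A^{[0]},B^{[r]}]=[A+A',B]^{[r]}$, the symbol of $b_{\alpha,r}$ for $\alpha=[k,l]$ is $(\sqrt{-1})^{|\alpha|}(E_{l+1,k}+R)^{[r]}$, where $R$ is a combination of matrix units $E_{pq}$ with $|p-q|<|\alpha|$. By induction on $|\alpha|$, these symbols are linearly independent modulo diagonal matrices.

So, apart from the added constants $\wp_i/4$, the symbols of the elements of $\mathcal B$ are linearly independent homogeneous elements of $\gl_N[z]$. By the PBW theorem for $\mathrm U(\gl_N[z])$, the ordered monomials in them are linearly independent. Adding constants changes these monomials by a unitriangular transformation, and the lemma follows.
\end{proof}

Thus $\Phi$ sends a spanning set to a linearly independent set. This proves the Main Theorem in the following form.

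\begin{thm}\label{thm:main}
For every $N>1$, the map $\Phi:\Yi\to\SY_N$ is an algebra isomorphism, and the ordered monomials in $\mathcal B$ form a basis of $\Yi$.
\end{thm}

\begin{rem}\label{rem:A}
This remark concerns \cite[Theorem A]{LZ24} and is not used above. We use the notation of \S4 of the arXiv version of that paper, with $\hbar=\boldsymbol v-\boldsymbol v^{-1}$. Take type $\mathrm{AIII}_{2n-1}$ with $n\geqslant2$, and $i=1$. The element $\xi=\sum_{k=i,\tau i}(\Theta_{k,2}-2\Theta_{k,1})$ lies in $\mathcal W$ and has classical limit $(h_i+h_{\tau i})t^{-2}(t+1)(t-1)^3$. So $\xi\in\mathbf K_3$. Since $\Theta_{k,1}=H_{k,1}$ and $\Theta_{k,2}=H_{k,2}+\frac\hbar2H_{k,1}^2$, we have
\[
[\xi,B_{i,0}]=\tfrac{[4]}2(B_{i,2}-B_{i,-2})-2[2](B_{i,1}-B_{i,-1})+\tfrac{[2]}2\hbar\big(\{\Theta_{i,1},B_{i,1}\}-\{\Theta_{\tau i,1},B_{i,-1}\}\big).
\]
The sum of the first two terms lies in $\mathbf K_2$, because $[m]\equiv m$ modulo $\hbar^2$ and $B_{i,2}-2B_{i,1}+2B_{i,-1}-B_{i,-2}\in\mathbf K_3$. Both $\Theta_{i,1}+\Theta_{\tau i,1}$ and $B_{i,1}-B_{i,-1}$ lie in $\mathbf K_1$. Hence $\hbar\{\Theta_{i,1},B_{i,1}\}\in\mathbf K_2$. In other words, the degeneration map kills $\hbar\{h_{i,0},b_{i,0}\}$, which is nonzero already at $\hbar=1$ by Theorem~\ref{thm:main}. So that map is not injective for the filtration as literally defined there. We expect that a change in the definition of $\mathcal W$ repairs this, but we have not proved it.
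\end{rem}

\begin{thebibliography}{GNW18}

\bibitem[BK05]{BK05} J. Brundan and A. Kleshchev, \emph{Parabolic presentations of the Yangian $Y(\gl_n)$}, Comm. Math. Phys. \textbf{254} (2005), 191--220.

\bibitem[Dr88]{Dr88} V. Drinfeld, \emph{A new realization of Yangians and quantized affine algebras}, Soviet Math. Dokl. \textbf{36} (1988), 212--216.

\bibitem[En00]{En00} B. Enriquez, \emph{On correlation functions of Drinfeld currents and shuffle algebras}, Transform. Groups \textbf{5} (2000), 111--120.

\bibitem[GNW18]{GNW18} N. Guay, H. Nakajima and C. Wendlandt, \emph{Coproduct for Yangians of affine Kac--Moody algebras}, Adv. Math. \textbf{338} (2018), 865--911.

\bibitem[GTL13]{GTL13} S. Gautam and V. Toledano Laredo, \emph{Yangians and quantum loop algebras}, Selecta Math. \textbf{19} (2013), 271--336.

\bibitem[HL26]{HL26} B. Huang and K. Lu, \emph{Quasi-split iYangians: minimalistic presentations and coideal structures}, arXiv:2609.08269.

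\bibitem[JLM18]{JLM18} N. Jing, M. Liu and A. Molev, \emph{Isomorphism between the R-matrix and Drinfeld presentations of Yangian in types B, C and D}, Comm. Math. Phys. \textbf{361} (2018), 827--872.

\bibitem[Le93a]{Le93a} S. Levendorskii, \emph{On generators and defining relations of Yangians}, J. Geom. Phys. \textbf{12} (1993), 1--11.

\bibitem[Le93b]{Le93b} S. Levendorskii, \emph{On PBW bases for Yangians}, Lett. Math. Phys. \textbf{27} (1993), 37--42.

\bibitem[Lu26a]{Lu26a} K. Lu, \emph{Twisted super Yangians of quasi-split type A}, arXiv:2607.16594.

\bibitem[Lu26b]{Lu26b} K. Lu, \emph{Classification of twisted Yangians as coideal subalgebras of Yangians}, arXiv:2610.25003.

\bibitem[LWZ23]{LWZ23} K. Lu, W. Wang and W. Zhang, \emph{A Drinfeld type presentation of twisted Yangians}, arXiv:2308.12254.

\bibitem[LWZ24]{LWZ24} K. Lu, W. Wang and W. Zhang, \emph{Affine $\imath$quantum groups and twisted Yangians in Drinfeld presentations}, arXiv:2406.05067.

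\bibitem[LZ24]{LZ24} K. Lu and W. Zhang, \emph{A Drinfeld type presentation of twisted Yangians of quasi-split type}, arXiv:2408.06981.

\bibitem[Mol07]{Mol07} A. Molev, \emph{Yangians and classical Lie algebras}, Math. Surveys Monogr. \textbf{143}, Amer. Math. Soc., 2007.

\bibitem[MR02]{MR02} A. Molev and E. Ragoucy, \emph{Representations of reflection algebras}, Rev. Math. Phys. \textbf{14} (2002), 317--342.

\bibitem[Sk88]{Sk88} E. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988), 2375--2389.

\bibitem[SSX25]{SSX25} Y. Shen, C. Su and R. Xiong, \emph{Quivers with involutions and shifted twisted Yangians via Coulomb branches}, preprint, 2025.

\bibitem[Sy80]{Sy80} W. Symes, \emph{Systems of Toda type, inverse spectral problems, and representation theory}, Invent. Math. \textbf{59} (1980), 13--51.

\bibitem[UT84]{UT84} K. Ueno and K. Takasaki, \emph{Toda lattice hierarchy}, Adv. Stud. Pure Math. \textbf{4} (1984), 1--95.

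\end{thebibliography}

\end{document}
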